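\documentclass[3p]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Ee}{\mathbb E}
\newcommand{\I}{\mathbf 1}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\LL}{LL}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}
\begin{frontmatter}
\title{Chung's law for L\'evy-type processes under conditions on the symbol alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Chung's $\liminf$ law of the iterated logarithm at a prescribed starting point $x$ for Feller processes in $\R^d$, under assumptions which involve only the symbol $p$. For an unbounded real symbol it is enough that $p(y,\xi)$ be comparable with $p(x,\xi)$ in the window $|y-x||\xi|\le\log\log|\xi|$. No ellipticity, scaling or cone condition is needed. The order of the window in our theorem is optimal for $d\ge3$, whereas a bounded window suffices for $d=1$. We also treat one-sided processes and, for $d=1$, symbols without any comparability.
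\end{abstract}

\begin{keyword}
Law of the iterated logarithm \sep Feller process \sep L\'evy-type process \sep symbol \sep small ball probability \sep stochastic differential equation.
\MSC[2020] 60F15 \sep 60G51 \sep 60J35 \sep 60J76
\end{keyword}
\end{frontmatter}

\section{Introduction}

Let $(X_t)_{t\ge0}$ be a Feller process in $\R^d$ started at $x$. Write $X_t^*=\sup_{s\le t}|X_s-x|$ and $\LL t=\log|\log t|$. This paper is about the Chung-type laws of the iterated logarithm (LIL)
\begin{gather}
\label{lil1}\liminf_{t\to0}\frac{u(X_t^*)}{t/\LL t}=C(x)\in(0,\infty)\qquad\Pp^x\text{-a.s.},\\
\label{lil2}\liminf_{t\to0}\frac{X_t^*}{u^{-1}(t/\LL t)}=C'(x)\in(0,\infty)\qquad\Pp^x\text{-a.s.},
\end{gather}
where $u$ is computed from the symbol. The general theorems of this kind, due to Knopova and Schilling \cite{KS} and to Cho, Kim and Lee \cite{CKL}, contain a hypothesis on the transition probabilities of $X$, which are rarely known. We remove that hypothesis and determine how much spatial regularity of the symbol is needed in its place.

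\paragraph{L\'evy-type processes}
Throughout, $X$ is a conservative Feller process whose generator is defined on $C_c^\infty(\R^d)$ and has the symbol
\[
p(y,\xi)=-ib(y)\cdot\xi+\tfrac12\,\xi\cdot a(y)\xi+\int\big(1-e^{i\xi\cdot z}+i\xi\cdot z\,\I_{\{|z|\le1\}}\big)\,\nu(y,dz).
\]
We use two standard facts, see \cite[Chapter 2]{BSW} and \cite{Sn}. The symbol is locally bounded, and $X$ is a semimartingale with differential characteristics $(b(X_t),a(X_t),\nu(X_t,dz))$. The \emph{frozen process} $Z^y$ is the L\'evy process with $\Ee e^{i\xi\cdot Z_t^y}=e^{-tp(y,\xi)}$.

\paragraph{Earlier LIL-type results}
Chung's theorem \cite{Ch} was carried over to stable processes by Taylor \cite{Ta} and to symmetric L\'evy processes on the line by Dupuis \cite{Du}. Subordinators need a different norming, found by Fristedt and Pruitt \cite{FP}. Wee \cite{We} treated real L\'evy processes for which $\Pp(X_t>0)$ and $\Pp(X_t<0)$ stay away from zero. Aurzada, D\"oring and Savov \cite{ADS} gave criteria in terms of the triplet, based on the small deviation estimates of \cite{AD}. See \cite{KKW} for symmetric jump processes with heat kernel bounds, and \cite{Re} for the short-time behaviour of L\'evy-driven equations.

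Theorem 2 of \cite{KS} concerns \eqref{lil2} for $d=1$ and $a=0$. It assumes a sector condition (A1), local comparability of the symbol (A2), and a bound (A3) on $\Pp^y(X_t<y)$. This bound has to be understood in both directions, see Example~\ref{ex-sub}. Cho, Kim and Lee \cite{CKL} work with the form \eqref{lil1}, which does not require scaling. They derive it from two-sided exponential bounds for exit times. For Feller processes in $\R^d$ they assume, throughout an open set, a weak sector condition, comparability of $\operatorname{Re}p(\cdot,\xi)$ on balls of radius $1/|\xi|$, and the cone condition
\begin{equation}\label{cone}
\Pp^y\big(2e\cdot(X_t-y)\ge|X_t-y|\big)\ge c>0\quad\text{for all unit vectors $e$ and small $t$}.
\end{equation}
They also give a criterion on the symbol which covers processes of varying order. Condition \eqref{cone} fails already for two independent symmetric stable coordinates with different indices.

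\paragraph{Results of this paper}
Theorem~\ref{main} proves \eqref{lil1} in every dimension. Instead of (A3) or \eqref{cone} it asks only that the \emph{frozen} processes charge closed half-spaces, which is automatic for real symbols. In particular, for real symbols on the line (A3) can simply be deleted. For $d\ge2$ we need comparability in a window which is wider than that of \cite{CKL} by an iterated logarithm. The hypotheses are therefore not nested, but Section~\ref{sec-window} shows that a wider window is unavoidable, and that ours has the optimal order if $d\ge3$. Section~\ref{sec-further} contains results without the half-space condition and without comparability.

The main difficulty is that in higher dimensions even a martingale can be pushed out of a ball by tangential noise. We confine the process to an ellipsoid adapted to the symbol. This is done only for a sparse set of radii, which we find by comparing determinants.

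\section{A Chung-type LIL in terms of the symbol}

Define
\[
Q(y,\xi)=\xi\cdot a(y)\xi+\int\big(1\wedge(\xi\cdot z)^2\big)\,\nu(y,dz),\qquad h(y,r)=\max_{|\xi|\le1/r}Q(y,\xi).
\]
In the setting of \cite{KS}, $Q$ is the function $p^{\mathsf U}$. From the definition and Minkowski's inequality,
\begin{equation}\label{Qprop}
Q(y,\xi)\le Q(y,t\xi)\le t^2Q(y,\xi)\quad(|t|\ge1),\qquad\sqrt{Q(y,\cdot)}\ \text{ is subadditive}.
\end{equation}
Also $Q(y,\xi)\asymp\int_0^1\operatorname{Re}p(y,s\xi)\,ds$ with absolute constants, since $1-\sin s/s\asymp1\wedge s^2$.

Fix $x$ and put $h(r)=h(x,r)$, $u=1/h$ and $\tau(r)=\inf\{t:|X_t-x|>r\}$. By \eqref{Qprop}, $h$ is continuous and non-increasing, and $h(r/2)\le4h(r)$. Our assumptions are as follows.
\begin{itemize}
\item[\textbf{(H1)}] $h(r)\to\infty$ as $r\to0$.
\item[\textbf{(H2)}] There are $\kappa\ge1$ and $\varepsilon\in(0,1]$ such that, for all small $r$,
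\[
\frac1\kappa\le\frac{Q(y,\xi)+h(y,r)}{Q(x,\xi)+h(x,r)}\le\kappa\qquad\text{if}\quad|y-x|\le r,\quad|\xi|\le\frac{\varepsilon\log\log h(r)}r.
\]
\item[\textbf{(H3)}] There are $\delta,t_0\in(0,1)$ such that $\Pp(\xi\cdot Z_t^y\ge0)\ge\delta$ for all $\xi\in\R^d$, $t\le t_0$ and $y$ near $x$.
\end{itemize}
Every real symbol satisfies (H3) with $\delta=1/2$. For $d=1$, the case $\xi=0$ of (H2) follows from condition (A2) of \cite{KS}.

\begin{theorem}\label{main}
Assume \textup{(H1)--(H3)}. Then \eqref{lil1} holds, and $C(x)$ lies between two positive constants which depend only on $d,\kappa,\varepsilon,\delta$. If $d=1$, it is enough to assume \textup{(H2)} for $\xi=0$.

If in addition $u(s)\le c(s/r)^\alpha u(r)$ for some $c,\alpha>0$ and all small $s\le r$, then \eqref{lil2} holds, with $u^{-1}$ the generalized inverse.
\end{theorem}

The following examples show how (H2) is checked.

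\begin{example}\label{ex}
(a) Assume (H1), and let $\operatorname{Re}p(y,\xi)\asymp\operatorname{Re}p(x,\xi)$ whenever $|\xi|$ is large and $|y-x||\xi|\le\log\log|\xi|$. For small $r$ we have $\log\log h(r)\le2\LL r$. Integration along rays gives $1+Q(y,\xi)\asymp1+Q(x,\xi)$ in the range of (H2) with $\varepsilon=1/2$, and (H2) follows. This applies to
\[
p(y,\xi)=\sum_{i=1}^dc_i(y)|\xi_i|^{\alpha_i(y)},\qquad c_i\asymp1,\quad\alpha_i(y)\in(0,2],\quad\alpha_i(y)-\alpha_i(x)=O\big(1/|\log|y-x||\big).
\]

(b) Let $Z$ be any symmetric L\'evy process in $\R^d$ with unbounded exponent $\psi$. Let $X$ be a Feller solution of $dX_t=\sigma(X_{t-})\,dZ_t$, with symbol $\psi(\sigma(y)^\top\xi)$. Suppose that $\sigma(x)$ is invertible and
\begin{equation}\label{modulus}
\sigma(y)-\sigma(x)=O\big(1/\LL|y-x|\big),\qquad y\to x.
\end{equation}
Then $h(y,r)\asymp h(r)$ for $y$ near $x$. In the range of (H2) we have $(\sigma(y)-\sigma(x))^\top\xi=O(1/r)$, so $|\sqrt{Q(y,\xi)}-\sqrt{Q(x,\xi)}|=O(\sqrt{h(r)})$ by \eqref{Qprop} applied to $Z$. Hence \eqref{lil1} holds. We shall see that the modulus \eqref{modulus} is optimal for $d\ge3$.
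\end{example}

We turn to the auxiliary results. For a bounded Borel function $\varphi=\varphi(z)$ which is $C^2$ near $0$, put
\[
\cL_y\varphi=b(y)\cdot\nabla\varphi(0)+\tfrac12\operatorname{tr}\big(a(y)\nabla^2\varphi(0)\big)+\int\big(\varphi(z)-\varphi(0)-z\cdot\nabla\varphi(0)\I_{\{|z|\le1\}}\big)\,\nu(y,dz).
\]
For $f\in C_b^2$, the process $f(X_t)-\int_0^t\cL_{X_s}[f(X_s+\cdot)]\,ds$ is a local martingale. The functional $\cL_y$ is linear, vanishes on constants, and satisfies the maximum principle
\begin{equation}\label{max}
\varphi\ge\psi,\quad\varphi(0)=\psi(0)\quad\Longrightarrow\quad\cL_y\varphi\ge\cL_y\psi.
\end{equation}
Note that $Q(y,\xi)=\cL_y[1\wedge(\xi\cdot z)^2]$. For a constant $K\ge1$ we set
\[
q(y,\xi)=\cL_y\big[e^{(\xi\cdot z)\wedge K}\big].
\]
This plays the part of the truncated Laplace exponent in \cite{AD}. Assumption (H3) enters only through the next lemma.

\begin{lemma}\label{lem-q}
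Under \textup{(H3)} there are $K=K(\delta)\ge1$ and $C_0<\infty$ such that $q(y,\xi)\ge\frac17Q(y,\xi)-C_0$ for all $\xi$ and all $y$ near $x$.
\end{lemma}

\begin{proof}
Let $\gamma=2\log(3/\delta)$ and choose $K\ge1$ with $\gamma/(e^K-2)\le\delta/3$. Fix $y,\xi$ and drop them from the notation. We may assume $q<Q/7$. Put $S=\xi\cdot Z^y$ and $\mu=\nu(\{\xi\cdot z>K\})$. Let $S'$ be $S$ with its jumps greater than $K$ deleted, and let $\Lambda(s)=\log\Ee e^{sS_1'}$ for $s\ge0$. Then $q=\Lambda(1)+(e^K-1)\mu$ and
\[
\Lambda(1)-2\Lambda(\tfrac12)=\tfrac14\,\xi\cdot a\xi+\int_{\xi\cdot z\le K}(e^{\xi\cdot z/2}-1)^2\,\nu(dz)\ge\tfrac17(Q-\mu),
\]
because $(e^{s/2}-1)^2\ge(1-e^{-1/2})^2(1\wedge s^2)$. Therefore
\[
-2\Lambda(\tfrac12)\ge B:=\tfrac17Q-q+(e^K-2)\mu>0.
\]
For $t=\gamma/B$, Chernoff's bound gives $\Pp(S_t\ge0)\le e^{t\Lambda(1/2)}+t\mu\le2\delta/3$. By (H3) we must have $t>t_0$. Thus $Q/7-q\le B<\gamma/t_0$.
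\end{proof}

\begin{lemma}\label{lem-exit}
Under \textup{(H3)} there are $C_1=C_1(d,\delta)$ and $C_1'$ such that, for small $r$, $|y-x|\le r$ and $t>0$,
\[
\Ee^y\int_0^{\tau(r)\wedge t}h(X_s,r)\,ds\le C_1+C_1'\,\Ee^y[\tau(r)\wedge t].
\]
\end{lemma}

\begin{proof}
Take a non-decreasing $\chi\in C_b^2(\R)$ with $\chi(s)=e^s$ for $s\le K+1$, and let $f(y)=\sum_i\chi((y_i-x_i)/r)$. For $|s_0|\le1$ we have $\chi(s_0+s)\ge e^{s_0}e^{s\wedge K}$, with equality at $s=0$. Moreover $h(y,r)\le d\sum_iQ(y,e_i/r)$ by \eqref{Qprop}, where $(e_i)$ is the standard basis. So \eqref{max} and Lemma~\ref{lem-q} give, for $|y-x|\le r$,
\[
\cL_y[f(y+\cdot)]\ge\sum_ie^{(y_i-x_i)/r}q(y,e_i/r)\ge\frac{h(y,r)}{7ed}-edC_0.
\]
Since $0\le f\le d\sup\chi$, the claim follows by optional stopping.
\end{proof}

For lower bounds on small ball probabilities we use a power of a paraboloid, the usual barrier of elliptic theory. For an integer $m\ge3\vee K$ let $G(s)=(1+s/m)_+^m$. This function is convex, non-decreasing and $C^2$, and $G,G'\le e^K$ on $(-\infty,K]$. Hence, for $c\ge0$,
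\begin{equation}\label{G1}
G(s-c)\ge G(s\wedge K)-e^Kc,\qquad|G(s\wedge K)-1|\le e^K(1\wedge|s|).
\end{equation}
For $|s|\le m$ we have $e^{-s}G(s)\ge(1-s^2/m^2)^m\ge1-s^2/m$. Thus $e^s-G(s)\le s^2e^s/m$, and this is trivially true for $s<-m$ as well. It follows that
\begin{equation}\label{G2}
G(s\wedge K)\ge e^{s\wedge K}-\frac{K^2e^K}m(1\wedge s^2),\qquad s\in\R.
\end{equation}
A basis $\xi_1,\dots,\xi_d$ of $\R^d$ defines a pair of dual norms by $\|z\|^2=\sum_i(\xi_i\cdot z)^2$ and $\|\sum_i\theta_i\xi_i\|_*^2=\sum_i\theta_i^2$.

\begin{lemma}\label{lem-barrier}
Let $\cL,Q,q$ belong to a single triplet $(b,a,\nu)$, and let $\lambda>0$, $\beta\ge1$, $L\ge1$. Assume:
\begin{enumerate}
\item[(i)] $\nu(\{\|z\|>1\})\le\lambda$ and $\sum_iQ(\xi_i)\le\beta\lambda$;
\item[(ii)] every half-line from the origin contains a point $\theta^\sharp\ne0$ such that
\[
\|\theta^\sharp\|_*\le L,\qquad Q(\theta^\sharp)\le\beta\lambda,\qquad q(\theta^\sharp)\ge3e^K\lambda,\qquad q(t\theta^\sharp)\ge-\beta\lambda\quad(0\le t\le1).
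\]
\end{enumerate}
Put $m=\lceil3K^2\beta\rceil$, $R=2mL$ and $f(w)=(1-\|w\|^2/R^2)_+^m$. Then
\[
\cL[f(w+\cdot)]\ge-(\beta+3e^K)\lambda f(w)\qquad\text{for all }w\in\R^d.
\]
\end{lemma}

\begin{proof}
For $c>0$ let $\psi_{\theta,c}(z)=G(\theta\cdot z-c\|z\|^2)$. Use \eqref{G1} and \eqref{G2} if $\|z\|\le1$, and $G\ge0$ otherwise. This gives
\[
\psi_{\theta,c}(z)\ge e^{(\theta\cdot z)\wedge K}-e^K\Big(\frac{K^2}m\big(1\wedge(\theta\cdot z)^2\big)+c\sum_i\big(1\wedge(\xi_i\cdot z)^2\big)+\I_{\{\|z\|>1\}}\Big),
\]
with equality at $z=0$. By \eqref{max} and (i),
\begin{equation}\label{psi}
\cL\psi_{\theta,c}\ge q(\theta)-3e^K\lambda\qquad\text{if }Q(\theta)\le\beta\lambda\text{ and }c\le1/\beta.
\end{equation}
If $\|w\|\ge R$, then $f(w)=0\le f$ and the assertion follows from \eqref{max}. If $\|w\|<R$, then $f(w+\cdot)=f(w)\psi_{\theta,c}$ with
\[
c=\frac m{R^2-\|w\|^2},\qquad\theta=-2c\sum_i(\xi_i\cdot w)\xi_i.
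\]
Write $\theta=t\theta^\sharp$ with $t\ge0$ and $\theta^\sharp$ as in (ii). Since $2c\|w\|=\|\theta\|_*\le tL$, we have $cR^2=m+c\|w\|^2\le m+tLR/2$. Hence
\[
c\le\frac{1+t}{4m}\le\frac{1\vee t}\beta.
\]
For $t\le1$, \eqref{psi} gives $\cL\psi_{\theta,c}\ge-(\beta+3e^K)\lambda$. For $t>1$, convexity of $G$ gives $\psi_{\theta,c}-1\ge t(\psi_{\theta^\sharp,c/t}-1)$. Then $\cL\psi_{\theta,c}\ge t\,\cL\psi_{\theta^\sharp,c/t}\ge0$ by \eqref{max} and \eqref{psi}.
\end{proof}

With a view to Section~\ref{sec-further}, we now allow a more general function in place of $h$. A \emph{rate function} is a continuous non-increasing $F:(0,r_0]\to(0,\infty)$ with
\[
F(0+)=\infty,\qquad h\le F,\qquad F(r/2)\le\kappa F(r).
\]
We put $F(0)=\infty$ and $n(r)=\log\log F(r)$. We call $F$ \emph{admissible}, with constants $\kappa,K\ge1$ and $\varepsilon\in(0,1]$, if for all small $r$, $|y-x|\le r$ and $|\xi|\le\varepsilon n(r)/r$,
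\begin{equation}\label{adm}
Q(y,\xi)\le\kappa\big(Q(x,\xi)+F(r)\big),\qquad q(y,\xi)\ge\kappa^{-1}Q(x,\xi)-\kappa F(r).
\end{equation}

Let $F$ be a rate function and $M>\kappa^2$. For large integers $j$ choose $r_j$ with $F(r_j)=M^j$. The doubling property gives $r_{j+1}<r_j/4$. Let $g_j$ be the Minkowski functional of the convex hull of $\{\xi:Q(x,\xi)\le M^j\}$. It is a seminorm, and with $D=(d+1)^2$ we have
\begin{equation}\label{gauge}
\begin{gathered}
g_{j+1}(\xi)\le g_j(\xi)\le r_j|\xi|,\\
g_j(\xi)\le1\ \Rightarrow\ Q(x,\xi)\le DM^j,\qquad g_j(\xi)\ge1\ \Rightarrow\ Q(x,\xi)\ge M^j.
\end{gathered}
\end{equation}
The first line follows from $h\le F$. The first implication follows from Carath\'eodory's theorem, \eqref{Qprop} and the continuity of $Q(x,\cdot)$, and the second from continuity alone. Given $N\ge1$, define the norms
\[
|\xi|_{j,r}=\max\{g_j(\xi),\,r|\xi|/N\}.
\]
The next lemma selects radii $r$ for which the support of the barrier will fit into a ball of radius $r$.

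\begin{lemma}\label{lem-scales}
Let $N\ge\Gamma\ge1$ and $k=\lceil d+1+\log(\Gamma d)\rceil$. If $J>(k+d)\log N$, then any $J+1$ consecutive large integers include an $i$ with the following property. For $r=r_i$ and $j=i+k$ there is $L\ge1$ such that
\begin{equation}\label{good}
|\xi|_{j,r}\le L|\xi|_{j+1,r}\quad\text{and}\quad\Gamma L|\xi|_{j,r}\le r|\xi|\qquad\text{for all }\xi.
\end{equation}
\end{lemma}

\begin{proof}
The unit balls of the norms $|\cdot|_{j,r_j}$ increase with $j$. The $j$th one lies between the Euclidean balls of radii $1/r_j$ and $N/r_j$. Let $\Delta_j$ be the maximum of $|\det(\xi_1,\dots,\xi_d)|$ over vectors in this ball, so that $r_j^{-d}\le\Delta_j\le N^dr_j^{-d}$. Expand $\xi$ in a maximizing basis. By Cramer's rule,
\begin{equation}\label{cramer}
|\xi|_{j,r_j}\le L_j|\xi|_{j+1,r_{j+1}},\qquad L_j:=d\,\Delta_{j+1}/\Delta_j\ge1.
\end{equation}
Let $r=r_{j-k}$. If $r_j\le r/N$, both norms in \eqref{good} equal $r|\xi|/N$, and $L=1$ will do. If $r_j>r/N$ and $\Gamma L_jr_j\le r$, then $L=L_j$ will do. Indeed, $g_j(\xi)\le L_j|\xi|_{j+1,r}$ by \eqref{cramer}, and $|\xi|_{j,r}\le r_j|\xi|$.

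Suppose that neither case occurs for $j_0\le j\le j_1:=j_0+J$. With $\ell_j=-\log r_j$, all these $j$ satisfy
\[
\ell_j-\ell_{j-k}<\log N\qquad\text{and}\qquad\ell_j-\ell_{j-k}<\log(\Gamma L_j).
\]
Sum the second inequality over $j_0\le j<j_1$. The sum on the left telescopes, and is at least
\[
k(\ell_{j_1-k}-\ell_{j_0})\ge k(\ell_{j_1}-\ell_{j_0}-\log N).
\]
The sum on the right is at most $J\log(\Gamma d)+d(\ell_{j_1}-\ell_{j_0})+d\log N$. Since $\ell_{j_1}-\ell_{j_0}\ge J$, we obtain $(k-d-\log(\Gamma d))J\le(k+d)\log N$, a contradiction.
\end{proof}

\begin{lemma}\label{lem-small}
Let $F$ be admissible. There are constants $M\ge2$ and $C$, depending only on $d,\kappa,K$, with the following property. For every large integer $l$ there is a radius $\rho_l$ with $M^{l^2}\le F(\rho_l)\le M^{l^2+l}$ such that, for $T>0$ and $|y-x|\le\rho_l/2$,
\begin{equation}\label{small}
\Pp^y\Big(\sup_{t\le T}|X_t-y|\le\rho_l/2\Big)\ge e^{-v}-2d\,e^{-N_l^2/v},\qquad v=CF(\rho_l)T,\quad N_l=\varepsilon\log l.
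\end{equation}
\end{lemma}

\begin{proof}
Choose $M$ so that
\begin{equation}\label{M}
\frac M{2\kappa}-\kappa\ge3e^Kd\kappa(D+1).
\end{equation}
In particular $M>2\kappa^2$. Put $\beta=2M$, $m=\lceil3K^2\beta\rceil$, $\Gamma=8dm$ and $N=N_l$. For large $l$, Lemma~\ref{lem-scales} provides $i\in[l^2,l^2+l]$ and $L$ satisfying \eqref{good}. Set
\[
\rho_l=r=r_i,\qquad j=i+k,\qquad P=M^j=M^kF(r),\qquad\lambda=d\kappa(D+1)P.
\]
Since $N\le\varepsilon n(r)$, \eqref{adm} is available whenever $|\xi|\le N/r$. This covers the unit balls of $|\cdot|_{j,r}$ and $|\cdot|_{j+1,r}$.

\emph{Step 1: the barrier.} Choose a basis $\xi_1,\dots,\xi_d$ of maximal absolute determinant in the unit ball of $|\cdot|_{j,r}$ (an Auerbach basis). By Cramer's rule, $\|\theta\|_*\le\sqrt d\,|\theta|_{j,r}$. Let $\eta^2=MP(r/N)^2$. For $|y-x|\le r$ consider the triplet $(b(y),a(y)+\eta^2I,\nu(y,\cdot))$, and mark its functionals with a tilde:
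\[
\tilde Q(\xi)=Q(y,\xi)+\eta^2|\xi|^2,\qquad\tilde q(\xi)=q(y,\xi)+\tfrac12\eta^2|\xi|^2.
\]
We check the hypotheses of Lemma~\ref{lem-barrier}, with $\sqrt d\,L$ in place of $L$. By \eqref{adm} and \eqref{gauge},
\[
\nu(y,\{\|z\|>1\})\le\sum_{s=1}^dQ(y,\xi_s)\le\lambda,\qquad\sum_{s=1}^d\tilde Q(\xi_s)\le\lambda+dMP\le\beta\lambda.
\]
On a given half-line take $\theta^\sharp$ with $|\theta^\sharp|_{j+1,r}=1$. Then $\|\theta^\sharp\|_*\le\sqrt d\,L$ by \eqref{good}. Also
\[
\tilde Q(\theta^\sharp)\le\kappa(DM+1)P+MP\le\beta\lambda,\qquad\tilde q(t\theta^\sharp)\ge-\kappa P\ge-\beta\lambda\quad(0\le t\le1).
\]
Finally, either $g_{j+1}(\theta^\sharp)=1$, and then $Q(x,\theta^\sharp)\ge MP$; or $|\theta^\sharp|=N/r$, and then $\eta^2|\theta^\sharp|^2=MP$. In both cases \eqref{adm} and \eqref{M} give
\[
\tilde q(\theta^\sharp)\ge\Big(\frac M{2\kappa}-\kappa\Big)P\ge3e^K\lambda.
\]
We obtain one function $f$, with $0\le f\le f(0)=1$, such that
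\begin{equation}\label{sub}
\tilde\cL_y[f(w+\cdot)]\ge-C_2Pf(w)\qquad\text{for all }w\in\R^d,\ |y-x|\le r,
\end{equation}
where $C_2=C_2(d,\kappa,K)$. If $f(w)>0$, then by \eqref{good}
\[
|w|\le\|w\|\max_{|e|=1}\|e\|_*<2m\sqrt d\,L\cdot\frac{\sqrt d\,r}{\Gamma L}=\frac r4.
\]

\emph{Step 2: the probability.} Start $X$ at $y$, where $|y-x|\le r/2$. Let $W$ be an independent Brownian motion, $Y_t=X_t-y+\eta W_t$, and $\zeta=\inf\{t:|X_t-y|>r/2\}$. By \eqref{sub} and It\^o's formula, $e^{C_2P(t\wedge\zeta)}f(Y_{t\wedge\zeta})$ is a submartingale. If $\zeta\le T$ and $\eta\sup_{t\le T}|W_t|\le r/4$, then $|Y_\zeta|\ge r/4$, so $f(Y_\zeta)=0$. Consequently
\[
e^{-C_2PT}\le\Pp^y(\zeta>T)+\Pp\Big(\eta\sup_{t\le T}|W_t|>\frac r4\Big)\le\Pp^y(\zeta>T)+2d\exp\Big(-\frac{N^2}{32dMPT}\Big).
\]
This proves \eqref{small} with $C=M^k\max\{C_2,32dM\}$.
\end{proof}

On the line the barrier needs no comparability at all.

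\begin{lemma}\label{lem-one}
Let $d=1$ and assume \textup{(H3)}. There are $m$ and $C_3$, depending only on $\delta$, such that $f(w)=(1-4w^2/r^2)_+^m$ satisfies
\[
\cL_y[f(w+\cdot)]\ge-\big(2C_0+C_3h(y,r)\big)f(w)
\]
for all $r>0$, $w\in\R$ and $y$ near $x$.
\end{lemma}

\begin{proof}
Let $E=K^2e^K+e^{2K}$, $m=\lceil7E\rceil$ and $R=r/2$. By \eqref{max} and reflection it suffices to consider $0\le w<R$. Put $\theta_1=-m/(R-w)$, $\theta_2=m/(R+w)$ and $G_i(z)=G((\theta_iz)\wedge K)$. Then
\[
\frac{f(w+z)}{f(w)}=G(\theta_1z)G(\theta_2z)\ge G_1G_2\ge G_1+G_2-1-\frac1m(G_1-1)^2-m(G_2-1)^2,
\]
with equality at $z=0$. From \eqref{max}--\eqref{G2} and Lemma~\ref{lem-q} we get
\[
\frac{\cL_y[f(w+\cdot)]}{f(w)}\ge q(y,\theta_1)-\frac EmQ(y,\theta_1)+q(y,\theta_2)-EmQ(y,\theta_2)\ge-2C_0-EmQ(y,\theta_2).
\]
Since $0<\theta_2\le2m/r$, we have $Q(y,\theta_2)\le4m^2h(y,r)$.
\end{proof}

The last lemma is a version of the Borel--Cantelli argument of \cite{Du,KS,CKL}. For us it matters that part (a) needs only the sparse sequence $(\rho_l)$.

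\begin{lemma}\label{lem-bc}
Let $F$ be a rate function. Then $\Theta=\limsup_{t\to0}tF(X_t^*)/\LL t$ is $\Pp^x$-a.s.\ constant.
\begin{enumerate}
\item[(a)] If the conclusion of Lemma~\ref{lem-small} holds, then $\Theta\ge\varepsilon/(4C)$.
\item[(b)] If $\Pp^x\big(\tau(r)>Cn(r)/F(r)\big)\le e^{-2n(r)}$ for all small $r$, then $\Theta\le2C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Constancy follows from Blumenthal's zero-one law.

(a) Let $T_l=N_l/(2CF(\rho_l))$. Since $F(\rho_{l+1})\ge2^{l+1}F(\rho_l)$, these times eventually decrease, and $\LL T_l\sim2\log l$. By \eqref{small} with $T=T_{l+1}$, for large $l$,
\[
\Pp^x(X^*_{T_{l+1}}>\rho_l/2)\le(2d+1)N_{l+1}2^{-l}.
\]
So almost surely $X^*_{T_{l+1}}\le\rho_l/2$ for all large $l$. Consider the events
\[
B_l=\big\{|X_{T_{l+1}}-x|>\rho_l/2\big\}\cup\Big\{\sup_{T_{l+1}\le t\le T_l}|X_t-X_{T_{l+1}}|\le\rho_l/2\Big\}\in\mathcal F_{T_l}.
\]
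By the Markov property and \eqref{small} with $T=T_l$, for large $l$,
\[
\Pp^x(B_l\mid\mathcal F_{T_{l+1}})\ge e^{-N_l/2}-2de^{-2N_l}\ge e^{-N_l}\ge1/l.
\]
Successive conditioning gives $\Pp^x(\bigcap_{l=l_0}^{l_1}B_l^c)\le\prod_{l=l_0}^{l_1}(1-1/l)$, which tends to $0$ as $l_1\to\infty$. Thus infinitely many $B_l$ occur, and $X^*_{T_l}\le\rho_l$ infinitely often. For these $l$ we have $T_lF(X^*_{T_l})\ge\varepsilon\log l/(2C)$.

(b) Choose $s_j$ with $F(s_j)=2^j$, and put $t_j=Cn(s_j)2^{-j}$. Since $n(s_j)=\log(j\log2)$, almost surely $\tau(s_j)\le t_j$ for all large $j$. For $t\in(t_{j+1},t_j]$ we then have $X_t^*>s_{j+1}$, and so $tF(X_t^*)\le2Cn(s_j)$. Finally, $\LL t\ge\LL t_j\sim n(s_j)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We apply Lemma~\ref{lem-bc} with $F=h$; then $C(x)=1/\Theta$.

By (H2) with $\xi=0$, we have $h(y,r)\ge h(r)/\kappa$ for $|y-x|\le r$. Lemma~\ref{lem-exit} and (H1) give $\Ee^y\tau(r)\le2\kappa C_1/h(r)$ for these $y$ and small $r$. By Markov's inequality and the Markov property,
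\[
\Pp^x\big(\tau(r)>2e\kappa C_1i/h(r)\big)\le e^{-i},\qquad i=1,2,\dots
\]
Taking $i=\lceil2n(r)\rceil$ and using Lemma~\ref{lem-bc}(b), we get $\Theta\le12e\kappa C_1$.

In the range of (H2) we have
\[
\kappa^{-1}Q(x,\xi)-\kappa h(r)\le Q(y,\xi)\le\kappa\big(Q(x,\xi)+h(r)\big).
\]
By Lemma~\ref{lem-q} and (H1), $h$ is therefore admissible, with $7\kappa$ in place of $\kappa$. Lemmas~\ref{lem-small} and~\ref{lem-bc}(a) give the lower bound for $\Theta$.

Now let $d=1$ and assume (H2) only for $\xi=0$. For small $r$ and $|y-x|\le r$, the function of Lemma~\ref{lem-one} satisfies $\cL_y[f(w+\cdot)]\ge-2\kappa C_3h(r)f(w)$. Step 2 in the proof of Lemma~\ref{lem-small}, with $\eta=0$, yields
\[
\Pp^y\Big(\sup_{t\le T}|X_t-y|\le r/2\Big)\ge e^{-2\kappa C_3h(r)T},\qquad|y-x|\le r/2.
\]
Hence Lemma~\ref{lem-bc}(a) applies with $h(\rho_l)=2^{l^2}$.

Finally, let $\rho=u^{-1}(t/\LL t)$, so that $u(\rho)=t/\LL t$. Under the scaling assumption, $u(X_t^*)/u(\rho)$ is at most $c(X_t^*/\rho)^\alpha$ if $X_t^*\le\rho$, and at least $c^{-1}(X_t^*/\rho)^\alpha$ otherwise. Thus \eqref{lil1} and the zero-one law imply \eqref{lil2}.
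\end{proof}

\section{On the size of the window}\label{sec-window}

One would like to know that, for real symbols, the condition $h(y,r)\asymp h(x,r)$ for $|y-x|\le r$ suffices in every dimension. This is false. For $d\ge3$, no window of smaller order than that in (H2) is enough, even for diffusions with continuous coefficients.

\begin{proposition}\label{sharp}
Let $d\ge3$. Let $\omega:(0,\infty)\to(0,1]$ be smooth and non-decreasing, with $\omega(r)\to0$ and $\omega(r)\LL r\to\infty$ as $r\to0$. There is a Feller diffusion with a continuous real symbol such that, for $x=0$:
\begin{enumerate}
\item[(a)] $h(r)=r^{-2}$, and the inequalities in \textup{(H2)} hold with $\kappa=4$ for $|y|\le r$ and $|\xi|\le1/(r\omega(r))$;
\item[(b)] $X_t^*/\sqrt{t/\LL t}\to\infty$ as $t\to0$, $\Pp^0$-almost surely.
\end{enumerate}
\end{proposition}

Every function $N(r)=o(\LL r)$ is dominated near $0$ by such a function $1/\omega$. Indeed, we may assume that $N\ge1$ is non-increasing, and take for $\omega(r)$ a smooth average of $(N\cdot\LL)^{-1/2}$ over $[r/2,r]$.

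\begin{proof}
Write $y=(y',y_d)\in\R^{d-1}\times\R$ and put $U(y')=\int_0^{|y'|}\omega(s)\,ds$. The gradient $\nabla U$ is bounded and continuous, with $|\nabla U(y')|=\omega(|y'|)$ and $\nabla U(0)=0$. With a Brownian motion $B$ in $\R^{d-1}$, define the process started at $y$ by
\[
X_t=\Big(y'+B_t,\ y_d+\int_0^t\nabla U(y'+B_s)\cdot dB_s\Big).
\]
This is a Markov process. It depends continuously on $y$ in $L^2$, and $\Ee|X_t-y|^2\le d\,t$, so it is a Feller process. By It\^o's formula its symbol is $Q/2$, where
\[
Q(y,\xi)=|\xi'+\xi_d\nabla U(y')|^2.
\]
Hence $h(r)=r^{-2}\le h(y,r)\le2r^{-2}$. In the range of (a) we have $|\sqrt{Q(y,\xi)}-\sqrt{Q(0,\xi)}|\le1/r$. This proves (a).

Start at $0$. As $d-1\ge2$, $B$ does not return to the origin. Apply It\^o's formula on $[s,t]$ and let $s\to0$ to get
\[
U(B_t)-X_t^{(d)}=\frac12\int_0^t\Delta U(B_s)\,ds,\qquad\Delta U(y')=\omega'(|y'|)+(d-2)\frac{\omega(|y'|)}{|y'|}.
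\]
Let $A>0$ be arbitrary. Since $r\LL r$ increases near $0$, we have $\Delta U(y')\ge A/(r\LL r)$ for small $r$ and $0<|y'|\le r$. Take $r=X_t^*$. As $U(B_t)-X_t^{(d)}\le2r$, we obtain $(X_t^*)^2\LL X_t^*\ge At/4$ for all small $t$. In particular $X_t^*\ge t$ eventually, so that $\LL X_t^*\le\LL t$. This proves (b).
\end{proof}

This process solves the equation of Example~\ref{ex}(b) with $Z=(B,0)$, $\sigma(0)=I$ and $|\sigma(y)-I|\le\omega(|y|)$. Thus $1/\LL$ in \eqref{modulus} cannot be replaced by any such $\omega$. The mechanism is related to the degenerate martingales which leave a domain in deterministic time, see \cite{LR}.

\begin{remark}
In the plane a bounded window is also insufficient, at least for solutions of the martingale problem. Let $0<\alpha<1$ and let $\nu(y,\cdot)$ be the image of $|z|^{-2-\alpha}dz$ under the map
\[
v(y,z)=z\quad\text{if }|z|>3|y|,\qquad v(y,z)=\operatorname{sgn}(z_1)\,|z|\,y^\perp/|y|\quad\text{if }0<|z|\le3|y|.
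\]
With $a=b=0$ the symbol is real and continuous, and $h(y,r)\asymp r^{-\alpha}$ uniformly in $y$. So the inequalities in (H2) hold in every bounded window. But $|y+v|^2-|y|^2\ge|v|^2/3$ for every jump $v$. Any solution started at $0$ therefore satisfies $|X_t|^2\ge\frac13\sum_{s\le t}|\Delta X_s|^2$. The jump lengths have a deterministic compensator, so this sum is an $\alpha/2$-stable subordinator. By Example~\ref{ex-sub} below, $X_t^*/(t/\LL t)^{1/\alpha}\to\infty$. We have not determined the optimal window for $d=2$.
\end{remark}

\section{LIL results without positivity or comparability}\label{sec-further}

Without (H3) the norming may change. The proof above gives criteria for a general norming which require neither positivity nor a sector condition.

\begin{theorem}\label{general}
Let $F$ be a rate function and $\Theta=\limsup_{t\to0}tF(X_t^*)/\LL t$.
\begin{enumerate}
\item[(a)] If $F$ is admissible, then $\Theta>0$.
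\item[(b)] Suppose that for every small $r$ there is $\theta\in\R^d$ with $|\theta|\le\kappa n(r)/r$ and
\[
\cL_y\big[e^{\theta\cdot z}\I_{\{|z|\le3r\}}\big]\le-F(r)/\kappa\qquad\text{for all }|y-x|\le r.
\]
Then $\Theta<\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (a) follows from Lemmas~\ref{lem-small} and~\ref{lem-bc}(a). For (b), take a smooth $\chi$ with $\I_{\{|y-x|\le r\}}\le\chi(y)\le\I_{\{|y-x|\le2r\}}$, and let $f(y)=e^{\theta\cdot(y-x)}\chi(y)$. For $|y-x|\le r$ we have $f(y+z)\le f(y)e^{\theta\cdot z}\I_{\{|z|\le3r\}}$, with equality at $z=0$. By \eqref{max}, the process $e^{tF(r)/\kappa}f(X_t)$ stopped at $\tau(r)$ is a supermartingale. Therefore
\[
\Pp^x(\tau(r)>t)\le\exp\big(\kappa n(r)-tF(r)/\kappa\big),
\]
and Lemma~\ref{lem-bc}(b) applies with $C=\kappa(\kappa+2)$.
\end{proof}

We do not claim that for every symbol some $F$ satisfies both conditions. One class where this happens gives a state-dependent version of the law of \cite{FP}.

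\begin{example}\label{ex-sub}
Let $d=1$, and suppose that every $Z^y$ is a subordinator, with Laplace exponent $\Phi(y,\cdot)$. Assume that $\Phi(x,\cdot)$ is unbounded, put $n_0(r)=\log\log\Phi(x,1/r)$, and suppose that
\[
\Phi\big(y,n_0(r)/r\big)\asymp F(r):=2\Phi\big(x,n_0(r)/r\big)\qquad\text{for small $r$ and }|y-x|\le r.
\]
By concavity, $F$ is doubling and $n\sim n_0$. Moreover $Q(y,\xi)\le2\Phi(y,|\xi|)$ and $q(y,\xi)\ge-\Phi(y,|\xi|)$. So $F$ is an admissible rate function with $\varepsilon=1/2$. The condition in (b) holds with $\theta=-n_0(r)/r$. Hence $0<\Theta<\infty$.

For instance, let $\Phi(y,\lambda)=\lambda^{\alpha(y)}$ with $\alpha(y)\in(0,1)$ and $\alpha(y)-\alpha(x)=O(1/|\log|y-x||)$. Then $F(r)\asymp(\LL r/r)^{\alpha(x)}$, and inverting this function gives
\[
\liminf_{t\to0}\frac{X_t-x}{t^{1/\alpha(x)}(\LL t)^{1-1/\alpha(x)}}\in(0,\infty)\qquad\Pp^x\text{-a.s.}
\]
This norming exceeds the one in \eqref{lil2} by the factor $\LL t$, so (H3) cannot be omitted from Theorem~\ref{main}. A stable subordinator satisfies (A1) and (A2) of \cite{KS}, and $\Pp^y(X_t<y)=0$. This is why (A3), which the arXiv version of \cite{KS} states as an upper bound for this probability only, must be imposed in both directions.
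\end{example}

On the line, (H2) can be dropped altogether if time is measured by the clock which the symbol defines along the path.

\begin{theorem}
Let $d=1$ and assume \textup{(H1)} and \textup{(H3)}. Suppose that $h(y,r)\le c(s/r)^\alpha h(y,s)$ for some $c,\alpha>0$, all small $s\le r$ and all $y$ near $x$. Then there is a constant $C''(x)\in(0,\infty)$ such that
\[
\limsup_{r\to0}\frac1{\LL r}\int_0^{\tau(r)}h(X_s,r)\,ds=C''(x)\qquad\Pp^x\text{-a.s.}
\]
\end{theorem}

\begin{proof}
Put $V_r(t)=\int_0^t(1+h(X_s,r))\,ds$. By Lemma~\ref{lem-exit},
\begin{equation}\label{V}
\Ee^yV_r(\tau(r)\wedge1)\le C_4\qquad\text{for small $r$ and }|y-x|\le r.
\end{equation}
Since $X=x$ before $\tau(0+)$, this gives $h(r)\Ee^x[\tau(0+)\wedge1]\le C_4$. By (H1), $\tau(r)\to0$ almost surely. So the upper limit is constant by the zero-one law, and we may replace the integral by $V_r(\tau(r))$.

By \eqref{V} and the strong Markov property at the times when $V_r$ reaches multiples of $eC_4$,
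\[
\Pp^x\big(V_r(\tau(r)\wedge1)\ge ieC_4\big)\le e^{-i},\qquad i=1,2,\dots
\]
Use the Borel--Cantelli lemma with $r=2^{-j}$ and $i=\lceil2\log j\rceil$. Since $V_s(\tau(s))\le4V_r(\tau(r))$ for $r/2\le s\le r$, the upper limit is finite.

For the lower bound let $f$ be as in Lemma~\ref{lem-one}, $C_5=2C_0+C_3$ and $|y-x|\le r/2$. Under $\Pp^y$, the process $e^{C_5V_r(t)}f(X_t-y)$ stopped at $\tau(r)$ is a submartingale, and it vanishes at $\tau(r)$. Stopping it also when $V_r$ reaches $v$, we find
\begin{equation}\label{Vlow}
\Pp^y\big(V_r(\tau(r))\ge v\big)\ge e^{-C_5v}.
\end{equation}
Let $\rho_l=2^{-l^2}$, $\tau_l=\tau(\rho_l)$ and
\[
E_l=\{\tau_{l+1}>1\}\cup\{\tau_{l+1}\le1,\ |X_{\tau_{l+1}}-x|>\rho_l/2\}.
\]
The second event requires a jump longer than $\rho_l/4$ by time $\tau_{l+1}\wedge1$. At $y$, such jumps occur at a rate of at most $16h(y,\rho_l)\le16c\,4^{-\alpha l}h(y,\rho_{l+1})$. By \eqref{V}, that event has probability at most $16cC_44^{-\alpha l}$. Hence only finitely many $E_l$ occur. By \eqref{Vlow} and the strong Markov property, the events
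\[
B_l=E_l\cup\big\{V_{\rho_l}(\tau_l)\ge C_5^{-1}\log l\big\}\in\mathcal F_{\tau_l}
\]
satisfy $\Pp^x(B_l\mid\mathcal F_{\tau_{l+1}})\ge1/l$. As in Lemma~\ref{lem-bc}(a), infinitely many of them occur. Since $\LL\rho_l\sim2\log l$, the upper limit is at least $1/(2C_5)$.
\end{proof}

\end{document}
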